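\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\def\lto{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform temporal functions with prescribed values]{Completely uniform temporal functions with prescribed values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Cauchy temporal function of a globally hyperbolic closed cone field to be approximated by a completely uniform temporal function within an arbitrary error function, which is allowed to vanish. We deduce that any discrete ordered family of spatial subsets consists of levels of a completely uniform temporal function, with no hypothesis on the domain. This answers a question of Bernard and Suhr. We also determine the positive error functions for which their density theorem holds.
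\end{abstract}

\maketitle

\section{Introduction}

We use the language of Bernard and Suhr \cite{BS1,BS3}, which we briefly recall. Manifolds are smooth, second countable and without boundary. A {\it closed cone field} on $M$ is a subset $\mC\subset TM$ whose union with the zero section is closed, and whose fibers $\mC(x)$ are convex cones, possibly empty, each contained in an open half space. Its {\it domain} is the closed set $\mD=\{x:\mC(x)\neq\emptyset\}$. A continuous time oriented Lorentzian metric gives an example with $\mD=M$.

A {\it causal curve} is a locally Lipschitz curve with $\dot\gamma\in\mC(\gamma)$ almost everywhere. It is {\it inextensible} if no causal curve extends it to a larger interval. The set $\mJ^+(x)$ consists of $x$ and of the endpoints of causal curves starting at $x$. The sets $\mJ^-(x)$ and $\mJ^\pm(K)$, $K\subset M$, are defined accordingly. The cone field is {\it globally hyperbolic} if each point of $\mD$ lies on a causal curve defined on an open interval, if there is no nonconstant closed causal curve, and if $\mJ^+(K)\cap\mJ^-(K')$ is compact whenever $K$ and $K'$ are. Throughout the paper $\mC$ is globally hyperbolic, and nothing more is assumed about $\mD$.

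A continuous function is {\it causal} if it does not decrease along causal curves. It is {\it Cauchy} if in addition it maps each inextensible causal curve onto $\Rm$. A smooth function $\tau$ is {\it temporal} if $d\tau\cdot\xi>0$ for all $\xi\in\mC$. It is {\it $g$-uniform}, for a Riemannian metric $g$, if $d\tau\cdot\xi\geq|\xi|_g$ for all $\xi\in\mC$, and {\it completely uniform} if this holds for some complete $g$. Completely uniform temporal functions are Cauchy, but the converse fails \cite[Section 4]{BS3}. Finally, $H\subset M$ is {\it spatial} if it is a smooth hypersurface near $\mD$ whose tangent spaces avoid $\mC$, if each inextensible causal curve meets it exactly once, and if $\bar H\cap\mD=H\cap\mD$.

One spatial subset can always be made a level of a completely uniform temporal function. This is \cite[Theorem 1]{BS3}, which extends a result of Bernal and S\'anchez \cite{BeSa}; Minguzzi \cite{Mi} gave another proof for $\mD=M$, which covers less regular hypersurfaces. The main result of \cite{BS3}, Theorem 2, does the same for two spatial subsets when $\mD$ is a submanifold with smooth boundary. Under that hypothesis it yields the uniform approximation of Cauchy causal functions by completely uniform temporal functions \cite[Theorem 3]{BS3}. Whether the hypothesis is needed is left open there. It is not, and infinitely many levels can be prescribed:

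\begin{thm}\label{thm-levels}
Let $A\subset\Rm$ be a nonempty set without accumulation point in $\Rm$, and let $H_a$, $a\in A$, be spatial subsets. There exists a completely uniform temporal function equal to $a$ on $H_a$ for each $a\in A$ if and only if:
\begin{itemize}
\item[(i)] $\mD\cap H_b\cap\mJ^-(H_a)=\emptyset$ whenever $a<b$;
\item[(ii)] the closures $\bar H_a$ are pairwise disjoint and form a locally finite family.
\end{itemize}
\end{thm}

When $A$ is finite, (ii) follows from (i) once the parts of the $H_a$ outside a suitable neighborhood of $\mD$ are discarded. The proof is in Section \ref{sec-levels}. The hypothesis on $A$ is optimal, already in the Minkowski plane, see Proposition \ref{prop-acc}.

Prescribing levels and approximating uniformly are two cases of the same problem. We call {\it gauge} a lower semi-continuous function $\epsilon:M\lto[0,\infty]$. Given a Cauchy temporal function $\tau$ and a gauge $\epsilon$, we ask for a completely uniform temporal function $v$ such that $|v-\tau|\leq\epsilon$. Semi-continuity is no restriction, since an arbitrary error function can be replaced by its lower semi-continuous envelope without changing the problem.

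The answer involves some notation. Let $Z$ be the closed set $\{\epsilon=0\}$, and call a smooth function $w$ {\it admissible} if $|w|\leq\epsilon$. For $x\in Z$ and $\xi\in T_xM$ we set
\begin{align*}
h_x(\xi)&:=\sup\{dw_x\cdot\xi:\ w\text{ admissible}\},\\
N_x(\xi)&:=\inf\{d\tau_x\cdot(\alpha+\beta)+h_x(\alpha)+h_x(\beta):\ \alpha,\beta\in\mC(x)\cup\{0\},\ \alpha-\beta=\xi\},
\end{align*}
with $\inf\emptyset=\infty$. Both functions take values in $[0,\infty]$ and are lower semi-continuous in $(x,\xi)$. For $N$, this holds because a bound on $d\tau_x\cdot(\alpha+\beta)$ bounds $\alpha$ and $\beta$, locally uniformly in $x$.

\begin{defn}
Let $\gamma:[0,T[\lto M$ be locally Lipschitz, and set $E:=\gamma^{-1}(Z)$, $\Omega:=[0,T[\setminus E$. Let $\Theta\subset\Omega$ be a set without accumulation point in $\Omega$. We say that $\gamma$ is a {\it relaxed zigzag} with turning times $\Theta$ if, on each component of $\Omega\setminus\Theta$, either $\gamma$ or its time reversal is causal. Its {\it cost} is
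$$
\int_\Omega|d\tau\cdot\dot\gamma|\,dt+\sum_{t\in\Theta}\epsilon(\gamma(t))+\int_E N_{\gamma(t)}(\dot\gamma(t))\,dt .
$$
\end{defn}

Our main result is proved in Sections \ref{sec-zig} and \ref{sec-bar}:

\begin{thm}\label{thm-main}
Let $\tau$ be a Cauchy temporal function and $\epsilon$ be a gauge. There exists a completely uniform temporal function $v$ with $|v-\tau|\leq\epsilon$ if and only if each relaxed zigzag of finite cost is relatively compact.
\end{thm}

Let $Z$ be any closed set, and take $\epsilon=0$ on $Z$ and $\epsilon=\infty$ elsewhere. The theorem then decides whether $\tau_{|Z}$ extends to a completely uniform temporal function. In this case no turn is allowed outside of $Z$, and only the vectors $\alpha,\beta$ tangent to $Z$ enter the definition of $N$. Here tangent means annihilated by the differentials of all smooth functions null on $Z$.

For $\epsilon=0$ we obtain a characterization of completely uniform functions. For smooth Lorentzian metrics this special case is known. Burtscher and Garc\'ia-Heveling \cite{BG} proved that the null distance of such a function is complete, and Burgos, Flores and S\'anchez \cite{BFS} proved that a temporal function is completely uniform exactly when its canonical Wick rotated metric is complete.

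For a positive gauge, the cost is the null length of Sormani and Vega \cite{SV}, increased by a toll at each turn. The criterion then becomes discrete, and smoothness of the given function is not needed. We call {\it zigzag} an infinite sequence $(x_i)$ such that $x_{i+1}\in\mJ^+(x_i)\cup\mJ^-(x_i)$ for all $i$.

\begin{thm}\label{thm-approx}
Let $f$ be a Cauchy causal function and $\epsilon$ be a positive gauge. There exists a completely uniform temporal function $v$ with $|v-f|\leq\epsilon$ if and only if
\begin{equation}\label{eq-series}
\sum_i\big(|f(x_{i+1})-f(x_i)|+\epsilon(x_i)\big)=\infty
\end{equation}
for each zigzag $(x_i)$.
\end{thm}

If the series converges, then $f(x_i)$ is bounded and $\epsilon(x_i)$ tends to $0$. So \eqref{eq-series} always holds for the gauges below, and the constant case is \cite[Theorem 3]{BS3} for arbitrary domains:

\begin{cor}
For each Cauchy causal function $f$ and each continuous function $\eta:\Rm\lto\,]0,\infty[$, there is a completely uniform temporal function $v$ with $|v-f|\leq\eta\circ f$.
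\end{cor}

We can also describe the gauges which work for all functions. A sequence {\it goes to spatial infinity} if, for each compact $K$, only finitely many of its terms belong to $\mJ^+(K)\cup\mJ^-(K)$.

\begin{thm}\label{thm-gauge}
For a positive gauge $\epsilon$, the following are equivalent:
\begin{itemize}
\item[(a)] each Cauchy causal function is within $\epsilon$ of a completely uniform temporal function;
\item[(b)] each Cauchy temporal function is within $\epsilon$ of a completely uniform temporal function;
\item[(c)] $\sum_i\epsilon(x_i)=\infty$ for each zigzag which goes to spatial infinity.
\end{itemize}
\end{thm}

Theorems \ref{thm-approx} and \ref{thm-gauge} are proved in Section \ref{sec-approx}. We deduce in Section \ref{sec-ex} that, on a connected spacetime, density for the fine $C^0$ topology holds exactly when the Cauchy hypersurfaces are compact.

We do not use the oscillating hypersurfaces of \cite{BS3}. The function $v$ is built from the two value functions of an optimal switching problem, in the sense of \cite{CE}. The idea of making room around the cones and then smoothing by convolution is taken from \cite{FS,CGM,Mi}. Completeness comes from Gordon's criterion \cite{Go}, and the averaging in Section \ref{sec-bar} is a form of De Giorgi's slicing argument. We rely on the following results.
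\begin{itemize}
\item[(R1)] \cite[Theorems 1 and 3]{BS1}. There exists a completely uniform temporal function. Moreover, $y\in\mJ^+(x)$ if and only if $f(y)\geq f(x)$ for all smooth causal functions $f$. In particular this relation is closed.
\item[(R2)] \cite[Theorem 1]{BS3}. For each spatial subset $H$ and each Riemannian metric $g$, there is a $g$-uniform temporal function null on $H$.
\item[(R3)] \cite[Corollary 9]{BS2}. Each causal function is a uniform limit of temporal functions.
\end{itemize}
Theorem \ref{thm-main} depends on none of them.

\section{Relaxed zigzags and complete metrics}\label{sec-zig}

We fix a Cauchy temporal function $\tau$ and a gauge $\epsilon$. We prove the necessity part of Theorem \ref{thm-main}, and reduce the sufficiency part to a statement about functions which are constant outside of a compact set.

\begin{lem}\label{lem-end}
If a Cauchy causal function $f$ is bounded along a causal curve $\gamma$, then $\gamma$ has a limit at each end of its interval.
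\end{lem}

\begin{proof}
Suppose that $\gamma$ has no limit at one end. An inextensible extension of $\gamma$ has the same end, so $f\circ\gamma$ is unbounded there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, necessity.]
Let $v=\tau+w$ be $g$-uniform, with $g$ complete and $w$ admissible. Let $\gamma$ be a relaxed zigzag of finite cost $c$. If a component of $\Omega\setminus\Theta$ reaches $T$, then $\tau\circ\gamma$ is bounded on it, and $\gamma$ is relatively compact by Lemma \ref{lem-end}. We assume that this is not the case, and bound the $g$-length of $\gamma$.

For $x\in Z$ and $\alpha,\beta\in\mC(x)\cup\{0\}$ we have
$$
|\alpha-\beta|_g\leq dv_x\cdot(\alpha+\beta)\leq d\tau_x\cdot(\alpha+\beta)+h_x(\alpha)+h_x(\beta).
$$
Hence $|\dot\gamma|_g\leq N_\gamma(\dot\gamma)$ almost everywhere on $E$. On a component of $\Omega\setminus\Theta$ with endpoints $s<s'$, the length of $\gamma$ is at most
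$$
|v(\gamma(s'))-v(\gamma(s))|\leq\int_s^{s'}|d\tau\cdot\dot\gamma|\,dt+|w(\gamma(s))|+|w(\gamma(s'))|.
$$
Each endpoint is $0$, or belongs to $E$, where $w\circ\gamma=0$, or belongs to $\Theta$. A point of $\Theta$ is an endpoint of at most two components. The total length is thus at most $2c+|w(\gamma(0))|$, and $\gamma$ is relatively compact.
\end{proof}

For the converse we use Gordon's criterion in the following form.

\begin{lem}\label{lem-gordon}
Let $v$ be temporal. If there is a smooth proper function $\rho$ such that $|d\rho\cdot\xi|\leq dv\cdot\xi$ for all $\xi\in\mC$, then $v$ is completely uniform.
\end{lem}

\begin{proof}
Given any metric, the ratio $dv\cdot\xi/|\xi|$ has a positive lower bound on the part of $\mC$ above each compact set. So $v$ is uniform for some metric $g_0$, and then for $g=(g_0+d\rho\otimes d\rho)/2$. The function $\rho$ is bounded on $g$-balls. These balls are therefore relatively compact, and $g$ is complete.
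\end{proof}

We set $\Gamma:=\{(x,\xi)\in\mC:d\tau_x\cdot\xi=1\}$. The fibers $\Gamma(x)$ are convex, and the part of $\Gamma$ above a compact set is compact. Consequently, the fiberwise maximum of a continuous function on $\Gamma$ is upper semi-continuous on $M$, with the value $-\infty$ outside of $\mD$. The letter $\sigma$ always denotes a sign.

\begin{defn}
Let $K\subset M$ be compact and $R>0$. A {\it $(K,R)$-barrier} is a pair $u=(u_+,u_-)$ of smooth functions $M\lto[-1,\infty[$ which are null near $K$, are equal to $R$ outside of a compact set, and satisfy $|u_+-u_-|\leq3\epsilon$. Its {\it slope} at $x$ is
$$
S_u(x):=\max\{\sigma\,du_\sigma\cdot\xi:\ \sigma=\pm,\ \xi\in\Gamma(x)\}.
$$
\end{defn}

The $(K,R)$-barriers form a convex set, on which $u\mapsto S_u(x)$ is convex.

\begin{prop}\label{prop-bar}
Assume that each relaxed zigzag of finite cost is relatively compact. Then, for all $K$ and $R$, there is a $(K,R)$-barrier whose slope is everywhere at most $3$.
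\end{prop}

We postpone the proof to the next section.

\begin{proof}[Proof of Theorem \ref{thm-main}, sufficiency.]
Let $K_n$, $n\geq1$, be an increasing sequence of compact sets whose interiors cover $M$. Let $u^n$ be a $(K_n,4^n)$-barrier of slope at most $3$. The sums $u_\pm:=\sum_n2^{-n}u^n_\pm$ are locally finite. They satisfy $|u_+-u_-|\leq3\epsilon$, and $\sigma\,du_\sigma\leq3\,d\tau$ on $\mC$. For each $n$ we have $u_\pm\geq2^n-1$ outside of a compact set. We define
$$
v:=\tau+\frac{u_--u_+}{12},\qquad\rho:=\frac{u_++u_-}{12}.
$$
Then $|v-\tau|\leq\epsilon$ and $\rho$ is proper. On $\mC$ we have
$$
dv-d\rho=d\tau-du_+/6\geq d\tau/2,\qquad dv+d\rho=d\tau+du_-/6\geq d\tau/2.
$$
So $v$ is temporal, and Lemma \ref{lem-gordon} applies.
\end{proof}

\section{Existence of barriers}\label{sec-bar}

We prove Proposition \ref{prop-bar}. Its hypothesis is in force in the whole section, and $K$, $R$ are fixed. Given $\Lambda\geq2$ and an open set $U\subset M$ containing $Z$, we define $p:\Gamma\lto[1,\Lambda]$ by
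$$
p(x,\xi):=\begin{cases}
1&\text{if }x\notin U,\\
\Lambda&\text{if }x\in U\setminus Z,\\
\min\big(\Lambda,1+h_x(\xi)\big)&\text{if }x\in Z.
\end{cases}
$$
The point of the next statement is that $\Lambda$ does not depend on $U$.

\begin{lem}\label{lem-chain}
There exists $\Lambda\geq2$ with the following property. For each open set $U\supset Z$ there is a barrier $u$ such that $u_\pm\geq0$, $|u_+-u_-|\leq\epsilon$, and $\sigma\,du_\sigma\cdot\xi\leq p(x,\xi)$ for both signs and all $(x,\xi)\in\Gamma$.
\end{lem}

We first explain how this lemma implies the proposition. The slope can be corrected along $Z$:

\begin{lem}\label{lem-corr}
Let $\Lambda$ be given by Lemma \ref{lem-chain}. For each open set $U\supset Z$, there is a barrier whose slope is at most $\Lambda+1$ on $M$, and is less than $2$ on $Z\cup(M\setminus U)$.
\end{lem}

\begin{proof}
Let $u$ be the barrier of Lemma \ref{lem-chain}. We modify its two components separately. Fix $\sigma$ and set $\ell:=\sigma\,du_\sigma$.

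For $x\in Z\cap\mD$, the set $D(x):=\{dw_x:w\text{ admissible}\}$ is convex, and $\Gamma(x)$ is convex and compact. The minimax theorem \cite{Si} gives
$$
\inf_{q\in D(x)}\ \max_{\xi\in\Gamma(x)}(\ell_x-q)\cdot\xi=\max_{\xi\in\Gamma(x)}\big(\ell_x\cdot\xi-h_x(\xi)\big)\leq1.
$$
So each $x\in Z$ has a neighborhood above which $\ell-dw^x<2$ on $\Gamma$, for some admissible function $w^x$. If $x\notin\mD$ we can take $w^x=0$. We glue these functions, and the function $0$ on $M\setminus Z$, with a partition of unity. The result $w$ is admissible. As all the $w^x$ vanish on $Z$, the differential of $w$ at a point of $Z$ is a convex combination of their differentials. The open set
$$
V:=\{x:\ \ell-dw<2\text{ on }\Gamma(x)\}
$$
therefore contains $Z$.

Let $X$ be the set of points $x\in Z$ such that $\ell\cdot\xi\geq2$ for some $\xi\in\Gamma(x)$. It is compact and disjoint from $K$. Let $\chi:M\lto[0,1]$ be smooth, equal to $1$ on $X$, and compactly supported in $(U\cap V)\setminus K$. For $\eta\in\,]0,1]$ we set
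$$
w':=\chi\,\eta\tanh(w/\eta),\qquad\tilde u_\sigma:=u_\sigma-\sigma w'.
$$
We have $|w'|\leq\min(\epsilon,1)$, so the pair $\tilde u$ obtained in this way is a barrier. With $\lambda:=\chi\tanh'(w/\eta)\in[0,1]$, we compute
$$
\sigma\,d\tilde u_\sigma=(1-\lambda)\ell+\lambda(\ell-dw)-\eta\tanh(w/\eta)\,d\chi.
$$
For small $\eta$ the last term is bounded by $1$ on $\Gamma$. Since $\lambda=0$ outside of $V$, we get $\sigma\,d\tilde u_\sigma\leq\Lambda+1$ on $\Gamma$. Outside of $U$ nothing has changed, and the bound is $1$. Above $Z$ the last term vanishes and $\ell-dw<2$. Moreover $\lambda=1$ on $X$, and $\ell<2$ above $Z\setminus X$. So $\sigma\,d\tilde u_\sigma<2$ on $\Gamma$ above $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bar}.]
We start with $U_1:=M$. Given $U_j$, we let $u^j$ be the barrier of Lemma \ref{lem-corr} for $U=U_j$, and we set $U_{j+1}:=U_j\cap\{S_{u^j}<2\}$. This is an open set containing $Z$. The inequality $S_{u^j}\geq2$ can hold only on $U_j\setminus U_{j+1}$, and these sets are pairwise disjoint. The slope of $(u^1+\dots+u^n)/n$ is thus at most $2+(\Lambda+1)/n$. We take $n\geq\Lambda+1$.
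\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-chain}.]
We embed $M$ as a closed submanifold of some $\Rm^d$, so that $\Gamma$ is a closed subset of $\Rm^d\times\Rm^d$. Norms and distances are Euclidean, and $\dist(x,\emptyset)=\infty$.

\smallskip
\noindent{\it Step 1: chains.}
Let $\Lambda$, $U$ and $\delta>0$ be given. A {\it chain} is a finite sequence of states $(x,\sigma)\in\Rm^d\times\{\pm\}$. The first state satisfies $\dist(x,K)<\delta$, and each subsequent one is reached by a move of one of two kinds.
\begin{itemize}
\item A {\it segment} leads from $(x,\sigma)$ to $(x+\sigma s\xi,\sigma)$. Here $s>0$, $(z,\xi)\in\Gamma$, and both $x$ and $x+\sigma s\xi$ are at distance less than $\delta$ from $z$. Its price is $s\,p(z,\xi)$.
\item A {\it switch} leads from $(x,\sigma)$ to $(x,-\sigma)$. Its price is $\epsilon(z)$, for a point $z\in M$ with $|x-z|<\delta$.
\end{itemize}
In both cases $z$ is part of the data and is called the base point. The price of a chain is the sum of the prices of its moves.

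We claim that the desired barrier exists if, for some $\delta$, the endpoints of the chains of price less than $R$ form a bounded set. Let $\phi_\sigma(x)$ be the minimum of $R$ and of the infimum of the prices of chains ending at $(x,\sigma)$. A small translate of a chain is a chain with the same base points and price. So $\phi_\sigma:\Rm^d\lto[0,R]$ is upper semi-continuous, hence measurable. It is null on the $\delta$-neighborhood of $K$, and equal to $R$ outside of a bounded set. For $|y|<\delta/2$, adding one move to a chain gives
\begin{align*}
\phi_\sigma(z+y+\sigma s\xi)&\leq\phi_\sigma(z+y)+s\,p(z,\xi)&&\text{if }(z,\xi)\in\Gamma,\ 0<s|\xi|<\delta/2,\\
\phi_{-\sigma}(z+y)&\leq\phi_\sigma(z+y)+\epsilon(z)&&\text{if }z\in M.
\end{align*}
We integrate in $y$ against a smooth probability density supported in $\{|y|<\delta/2\}$, and differentiate the first inequality at $s=0$. The restrictions to $M$ of the smoothed functions form the desired barrier, which proves the claim.

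\smallskip
\noindent{\it Step 2: a limit curve.}
Suppose that the lemma is false. By Step 1, for each integer $k\geq2$ there is an open set $U_k\supset Z$ such that, for $\Lambda=k$, $U=U_k$ and every $\delta$, chains of price less than $R$ reach arbitrarily distant points. We will construct an unbounded relaxed zigzag of finite cost, which is a contradiction.

By compactness and by the lower semi-continuity of $\epsilon$, we can choose $r_k\in\,]0,1/k[$ and then $c_k>0$ such that, for $z\in M$ with $|z|\leq k+1$,
\begin{equation}\label{eq-scales}
\dist(z,Z)<4r_k\ \Rightarrow\ z\in U_k,\qquad\dist(z,Z)\geq r_k\ \Rightarrow\ \epsilon(z)\geq c_k.
\end{equation}
We set $\delta_k:=\min(r_k,c_k/k)$. For large $k$ we take a chain of price less than $R$ with the parameters $k,U_k,\delta_k$, which we stop when it first meets the sphere of radius $k$. Its base points satisfy $|z|\leq k+1$.

Running through each segment in time $s$, we obtain a piecewise affine curve $\gamma_k:[0,T_k]\lto\Rm^d$. We have $T_k<R$ because $p\geq1$. There are piecewise constant functions $\sigma_k,z_k,\xi_k$ such that
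$$
\dot\gamma_k=\sigma_k\xi_k,\qquad(z_k,\xi_k)\in\Gamma,\qquad|z_k-\gamma_k|<\delta_k.
$$
We set $(\alpha_k,\beta_k):=(\xi_k,0)$ where $\sigma_k=+$, and $(\alpha_k,\beta_k):=(0,\xi_k)$ where $\sigma_k=-$. The price is recorded by a measure $\nu_k$ on $[0,R]$ of mass less than $R$. It has the density $p(z_k,\xi_k)$ on $[0,T_k]$, and each switch adds an atom of mass equal to its price at the time when it occurs.

For large integers $m\leq k$, let $T_k^m$ be the first time at which $|\gamma_k|=m$. Up to that time, the speed of $\gamma_k$ is bounded by a constant $C_m$ independent of $k$. In particular $T_k^{m+1}-T_k^m\geq1/C_{m+1}$. After a diagonal extraction, $T_k^m$ converges to a limit $T^m$ for each $m$, and the $T^m$ increase strictly to some $T\leq R$. Extracting again, we can assume that, on each $[0,T^m]$, the curves $\gamma_k$ converge uniformly to $\gamma$ and $(\alpha_k,\beta_k)$ converges weakly-$*$ in $L^\infty$ to $(\alpha,\beta)$. We can also assume that $\nu_k$ converges weakly to a measure $\nu$ of mass at most $R$. Then $\limsup\nu_k(J)\leq\nu(J)$ for compact intervals $J$.

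The curve $\gamma:[0,T[\lto\mD$ is locally Lipschitz and $\dot\gamma=\alpha-\beta$. It is unbounded, since $|\gamma(T^m)|=m$. Consider the compact convex set
$$
Q(t):=\{(\lambda\xi,(1-\lambda)\xi'):\ \lambda\in[0,1],\ \xi,\xi'\in\Gamma(\gamma(t))\}.
$$
Given $\eta>0$, the pair $(\alpha_k(s),\beta_k(s))$ lies in the closed $\eta$-neighborhood of $Q(t)$ for $s$ near $t$ and $k$ large. This neighborhood is convex, so it contains the averages of $(\alpha,\beta)$ on short intervals around $t$. Therefore $(\alpha(t),\beta(t))\in Q(t)$ at each Lebesgue point. That is, almost everywhere,
\begin{equation}\label{eq-ab}
\alpha,\beta\in\mC(\gamma)\cup\{0\},\qquad d\tau\cdot(\alpha+\beta)=1.
\end{equation}

\smallskip
\noindent{\it Step 3: the curve outside of $Z$.}
With $E=\gamma^{-1}(Z)$ and $\Omega=[0,T[\setminus E$, we set
$$
\Theta:=\{t\in\Omega:\ \nu(\{t\})\geq\epsilon(\gamma(t))\}.
$$
Then $\sum_{t\in\Theta}\epsilon(\gamma(t))\leq R$. Since $\epsilon\circ\gamma$ has a positive lower bound near each point of $\Omega$, the set $\Theta$ has no accumulation point in $\Omega$.

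Let $t\in\Omega\setminus\Theta$, and choose $c$ with $\nu(\{t\})<c<\epsilon(\gamma(t))$. There is a compact interval $J$, which is a neighborhood of $t$ in $[0,T[$, such that $\nu(J)<c$ and $\gamma(J)\subset\{\epsilon>c\}$. For large $k$ we have $\nu_k(J)<c$, whereas a switch at a time of $J$ would have a price larger than $c$. So $\sigma_k$ is constant on $J$. In the limit, either $\beta=0$ almost everywhere on $J$, or $\alpha=0$ almost everywhere on $J$. By \eqref{eq-ab}, $\gamma$ or its reversal is causal on $J$. By connectedness the same holds on each component of $\Omega\setminus\Theta$. Thus $\gamma$ is a relaxed zigzag, and $|d\tau\cdot\dot\gamma|=1$ almost everywhere on $\Omega$.

\smallskip
\noindent{\it Step 4: the curve in $Z$.}
Let $w$ be admissible, and let $t<t'$ belong to $E$. We claim that
\begin{equation}\label{eq-key}
\int_t^{t'}dw_\gamma\cdot\alpha\,ds\leq2\nu([t,t']),\qquad\int_t^{t'}dw_\gamma\cdot\beta\,ds\leq2\nu([t,t']).
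\end{equation}
We extend $w$ to a smooth function on $\Rm^d$. For large $k$, the arcs $\gamma_k([t,t'])$ stay in a fixed ball and have uniformly bounded speed. Let $C$ bound the first and second derivatives of $w$ on the $2$-neighborhood of this ball. We set
$$
W_k:=\chi_kw,\qquad\chi_k(x):=\min\big(1,\max(0,\dist(x,Z)/r_k-2)\big).
$$
So $W_k=0$ where $\dist(\cdot,Z)\leq2r_k$, and $W_k=w$ where $\dist(\cdot,Z)\geq3r_k$. In between we have $|w|\leq3Cr_k$, because $w$ is null on $Z$. Hence $W_k$ is $4C$-Lipschitz on the ball.

We compare $dw_{\gamma_k}\cdot\xi_k$ with $\sigma_k(W_k\circ\gamma_k)'$ on $[t,t']$. There are three cases.
\begin{itemize}
\item If $z_k\notin U_k$, then $\dist(\gamma_k,Z)>3r_k$ by \eqref{eq-scales}, and the two quantities are equal.
\item If $z_k\in Z$ and $p(z_k,\xi_k)=1+h_{z_k}(\xi_k)$, then the second quantity vanishes. The first is at most $h_{z_k}(\xi_k)+O(\delta_k)\leq p(z_k,\xi_k)+O(\delta_k)$.
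\item Otherwise $p(z_k,\xi_k)=k$. These times have measure at most $R/k$, and both quantities are bounded independently of $k$.
\end{itemize}
Let $I_k$ be the set of times in $[t,t']$ at which $\sigma_k=+$. We have proved that
$$
\int_t^{t'}dw_{\gamma_k}\cdot\alpha_k\,ds\leq\int_{I_k}(W_k\circ\gamma_k)'\,ds+\int_t^{t'}p(z_k,\xi_k)\,ds+o(1).
$$
Up to finitely many points, $I_k$ is a finite union of disjoint closed intervals. Their endpoints are $t$, $t'$ or switching times, and the integral over $I_k$ is bounded by the sum of the values of $|W_k\circ\gamma_k|$ at these endpoints. The values at $t$ and $t'$ tend to $0$, since $\gamma(t),\gamma(t')\in Z$. Consider a switch at a point $x$, with base point $z$. If $W_k(x)\neq0$, then $\dist(z,Z)\geq r_k$, and $\epsilon(z)\geq c_k$ by \eqref{eq-scales}. For $k\geq C$ it follows that
$$
|W_k(x)|\leq|w(z)|+C\delta_k\leq\epsilon(z)+c_k\leq2\epsilon(z).
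$$
Altogether, $\int_t^{t'}dw_{\gamma_k}\cdot\alpha_k\,ds\leq2\nu_k([t,t'])+o(1)$. The first inequality of \eqref{eq-key} follows in the limit. The second is obtained in the same way from the times at which $\sigma_k=-$.

Almost every $t\in E$ is a Lebesgue point of $(\alpha,\beta)$, is a limit of larger elements of $E$, and is a point at which $s\mapsto\nu([0,s])$ has a finite derivative $\nu'(t)$. At such a point we divide \eqref{eq-key} by $t'-t$ and let $t'$ decrease to $t$ in $E$. The exceptional set does not depend on $w$, so we can then take the supremum over $w$. We get $h_{\gamma(t)}(\alpha(t))\leq2\nu'(t)$ and $h_{\gamma(t)}(\beta(t))\leq2\nu'(t)$. With \eqref{eq-ab}, this gives $N_\gamma(\dot\gamma)\leq1+4\nu'$ almost everywhere on $E$. The cost of the unbounded relaxed zigzag $\gamma$ is thus at most $T+R+4R$, a contradiction.
\end{proof}

The proof of Theorem \ref{thm-main} is complete.

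\section{Families of spatial subsets}\label{sec-levels}

We prove Theorem \ref{thm-levels}. Condition (i) is necessary because temporal functions are causal. Condition (ii) is necessary because $\bar H_a$ must lie in the level $a$ of a continuous function. The converse follows from the two propositions below, in which $A$ is as in the theorem.

\begin{prop}
For each Cauchy temporal function $\tau$, there is a completely uniform temporal function equal to $\tau$ on $\tau^{-1}(A)$.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm-main} with $\epsilon=0$ on $Z=\tau^{-1}(A)$ and $\epsilon=\infty$ elsewhere. The function $\varphi\circ\tau$ is admissible whenever $\varphi$ is smooth and null on $A$, and the derivative of $\varphi$ at a point of $A$ is arbitrary. So $h_x=\infty$ on $\mC(x)$, and $N_x(\xi)=\infty$ for $\xi\neq0$.

Let $\gamma$ be a relaxed zigzag of finite cost. It has no turning time, and $\dot\gamma=0$ almost everywhere on $E$. The function $\tau\circ\gamma$ has finite total variation, hence a limit at $T$. After some time $t_0$, it stays in an interval containing at most one point of $A$. Since $\tau\circ\gamma$ is strictly monotone on each component of $\Omega$, no component has both its endpoints in $E\cap[t_0,T[$. So either a component of $\Omega$ reaches $T$, and Lemma \ref{lem-end} applies, or $\gamma$ ends up in $Z$, where it is constant. In both cases $\gamma$ is relatively compact.
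\end{proof}

\begin{prop}
Under conditions {\rm(i)} and {\rm(ii)}, there is a Cauchy temporal function equal to $a$ on $H_a$ for each $a\in A$.
\end{prop}

\begin{proof}
By (ii) and a partition of unity, there is a smooth function $f$ equal to $a$ on $H_a$ for all $a$. Let $g$ be a complete metric with $g\geq df\otimes df$. By (R2) there are $g$-uniform temporal functions $\theta_a$ equal to $a$ on $H_a$. The function $\theta_a-f$ is causal and null on $H_a$.

Let $(\chi_a)_{a\in A}$ be a smooth partition of unity of $\Rm$ such that $\chi_a=1$ near $a$. Between consecutive points $a<b$ of $A$, we require that $\chi_a+\chi_b=1$ and $\chi_b'\geq0$. If $A$ has a largest (resp.\ smallest) element $a$, we require that $\chi_a=1$ on $[a,\infty[$ (resp.\ on $]-\infty,a]$). We set
$$
F(x,t):=t-\sum_{a\in A}\chi_a(t)\theta_a(x).
$$
We claim that, for $x\in\mD$, the function $F(x,\cdot)$ has a unique zero $\tau_0(x)$, and that $\partial_tF\geq1$ there.

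Let $\gamma$ be an inextensible causal curve with $\gamma(0)=x$, and let $s_a$ be the time at which it meets $H_a$. By (i), $s_a$ is strictly increasing in $a$. Since $f(\gamma(s_a))=a$, a compact subinterval of the domain of $\gamma$ contains only finitely many $s_a$.

Let $t$ be a zero of $F(x,\cdot)$. We have $\partial_tF=1$ unless $t\in\,]a,b[$ for consecutive points $a<b$ of $A$. In that case $t$ is a convex combination of $\theta_a(x)$ and $\theta_b(x)$. If $s_b\leq0$, then $\theta_b(x)\geq b$ and $\theta_a(x)\geq\theta_a(\gamma(s_b))\geq f(\gamma(s_b))=b$, which is impossible. The case $s_a\geq0$ is excluded symmetrically. So $s_a<0<s_b$, hence $\theta_b(x)\leq f(x)\leq\theta_a(x)$, and
$$
\partial_tF(x,t)=1+\chi_b'(t)\big(\theta_a(x)-\theta_b(x)\big)\geq1.
$$
In particular there is at most one zero. If $A$ is not bounded from above, then $s_b>0$ for some $b$, and $F(x,b)=b-\theta_b(x)>0$. If $A$ is bounded from above, then $F(x,t)>0$ for large $t$. In the same way $F(x,\cdot)$ takes negative values. The claim follows.

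By the implicit function theorem, each $x\in\mD$ has an open neighborhood $V_x$ in $M$ and a smooth function $\tau_x$ on $V_x$ with $F(y,\tau_x(y))=0$. On $V_x\cap\mD$ this function equals $\tau_0$, and
$$
d\tau_x=\frac1{\partial_tF}\sum_a\chi_a(\tau_x)\,d\theta_a
$$
is positive on $\mC$. If $x\in H_a$, we can take $\tau_x=\theta_a$. Using (ii) and the equalities $\bar H_b\cap\mD=H_b\cap\mD$, we shrink $V_x$ so that it meets no $H_b$ which does not contain $x$. Then $\tau_x=a$ on $H_a\cap V_x$ for all $a$.

We glue the functions $\tau_x$, and the function $f$ on $M\setminus\mD$, with a partition of unity. The result $\tau$ is equal to $a$ on $H_a$. The $\tau_x$ agree on $\mD$, so at a point of $\mD$ the differential of $\tau$ is a convex combination of theirs, and $\tau$ is temporal. Along an inextensible causal curve, $\tau$ takes all the values in $A$. If $A$ has a largest (resp.\ smallest) element $a$, then $\tau$ coincides on this curve with the Cauchy function $\theta_a$ after (resp.\ before) the time $s_a$. So $\tau$ is Cauchy.
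\end{proof}

\section{Approximation of Cauchy causal functions}\label{sec-approx}

We prove Theorems \ref{thm-approx} and \ref{thm-gauge}. We fix a completely uniform temporal function $\theta$, given by (R1). The three lemmas below also apply to $-\mC$.

\begin{lem}\label{lem-compact}
If $f$ is a Cauchy causal function, $K$ is compact and $c\in\Rm$, then $\mJ^+(K)\cap\{f\leq c\}$ is compact.
\end{lem}

\begin{proof}
The set is closed by (R1). Causal curves along which $\theta$ increases at unit speed are $1$-Lipschitz for a complete metric. If the set were not compact, there would be such curves starting in $K$, contained in $\{f\leq c\}$, and defined on arbitrarily long intervals. A subsequence would converge locally uniformly to a curve $\gamma:[0,\infty[\lto\{f\leq c\}$ along which $\theta$ is unbounded. The convexity argument which led to \eqref{eq-ab} shows that $\gamma$ is causal. This contradicts Lemma \ref{lem-end}.
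\end{proof}

The next statement is essentially \cite[Lemma 2.3]{BS3}. We give a different proof.

\begin{lem}\label{lem-past}
Let $P$ be a closed set with $\mJ^-(P)=P$. There is a smooth causal function $u\geq0$ which is null on $P$, is positive and temporal outside of $P$, and tends to $+\infty$ at the future end of each inextensible causal curve not contained in $P$.
\end{lem}

\begin{proof}
For $y\notin P$ and $z\in P$, (R1) provides a smooth causal function $\psi_{y,z}$ with values in $[0,1]$, equal to $1$ near $y$ and to $0$ near $z$. This class of functions with values in $[0,1]$ is stable under the operations $\psi\psi'$ and $1-(1-\psi)(1-\psi')$. So, for compact sets $K\subset M\setminus P$ and $L\subset P$, it contains a function equal to $1$ near $K$ and to $0$ near $L$.

We apply this to increasing sequences $K_n$ and $L_n$, where the interiors of the $K_n$ cover $M\setminus P$ and the $L_n$ cover $P$. We get functions $\psi_n$. Near a point outside of $P$, the product $u_m:=\prod_{n\geq m}\psi_n$ has only finitely many factors different from $1$. Near a point of $P$, one of its factors vanishes identically. So $u_m$ is smooth, causal, null on $P$, and equal to $1$ on $K_m$. For sufficiently small $c_m>0$, the series $\sum c_mu_m$ converges locally uniformly with all its derivatives. The function $u:=e^\theta\sum c_mu_m$ has the required properties.
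\end{proof}

We need a version of (R3) for the fine topology.

\begin{lem}\label{lem-fine}
For each Cauchy causal function $f$ and each positive gauge $\epsilon$, there is a Cauchy temporal function $\tau$ with $|\tau-f|\leq\epsilon$.
\end{lem}

\begin{proof}
By decreasing $\epsilon$, we can assume that it is continuous and at most $1$. A temporal function within $\epsilon$ of $f$ is then automatically Cauchy. Let $(\phi_n)_{n\geq1}$ be a locally finite smooth partition of unity with compact supports $K_n$.

Fix $n$ and $c>\max_{K_n}f$. By Lemma \ref{lem-compact}, the set $\mJ^+(K_n)\cap\{f\leq c\}$ has a relatively compact open neighborhood $O$. The set $P:=\mJ^-(\{f\leq c\}\setminus O)$ is disjoint from $K_n$. It is closed, by Lemma \ref{lem-compact} and the closedness of the causal relation. Let $u_n$ be the function of Lemma \ref{lem-past} for $P$, rescaled so that $f+u_n<c$ on $K_n$. The causal function
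$$
f_n:=\max\big(f,\min(f+u_n,c)\big)
$$
is equal to $f+u_n$ on $K_n$, and to $f$ outside of $O$.

We choose $c_n\in\,]0,2^{-n}]$ such that $c_n|f_n-f|\leq2^{-n-1}\epsilon$, and we set
$$
F:=f+\sum_nc_n(f_n-f),\qquad F_n:=F-c_n(f_n-f).
$$
These functions are causal, as uniform limits of convex combinations of causal functions. We have $|F-f|\leq\epsilon/2$, and $F=F_n+c_nu_n$ on $K_n$.

The one-form $\omega:=\sum\phi_nc_n\,du_n$ is positive on $\mC$. By compactness we can choose $\delta_n>0$ such that $\delta_n\leq\epsilon/2$ on $K_n$ and $\delta_n|d\phi_n\cdot\xi|\leq2^{-n-1}\omega\cdot\xi$ for all $\xi\in\mC$. By (R3) there are temporal functions $G_n$ with $|G_n-F_n|\leq\delta_n$. We set $\tau_n:=G_n+c_nu_n$ and $\tau:=\sum\phi_n\tau_n$. Since $|\tau_n-F|\leq\delta_n$ on $K_n$, we have $|\tau-f|\leq\epsilon$. Finally, on $\mC$,
$$
d\tau=\sum_n\phi_n\,d\tau_n+\sum_n(\tau_n-F)\,d\phi_n\geq\omega-\omega/2>0.
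$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-approx}.]
Assume that $v$ is $g$-uniform, with $g$ complete, and that $|v-f|\leq\epsilon$. Along a zigzag,
$$
d_g(x_i,x_{i+1})\leq|v(x_{i+1})-v(x_i)|\leq|f(x_{i+1})-f(x_i)|+\epsilon(x_i)+\epsilon(x_{i+1}).
$$
If the series \eqref{eq-series} converged, then $x_i$ would have a limit $x$, and $\epsilon(x)\leq\liminf\epsilon(x_i)=0$. This is excluded.

Conversely, assume \eqref{eq-series}. By Lemma \ref{lem-fine} there is a Cauchy temporal function $\tau$ with $|\tau-f|\leq\epsilon/2$. We check the condition of Theorem \ref{thm-main} for $\tau$ and $\epsilon/2$. Let $\gamma$ be a relaxed zigzag of finite cost. If it had infinitely many turning times $t_0<t_1<\cdots$, the points $x_i=\gamma(t_i)$ would form a zigzag for which the series \eqref{eq-series} converges. So it has finitely many, and it is relatively compact by Lemma \ref{lem-end}.
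\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gauge}.]
Clearly (a) implies (b).

Assume (c), and let $f$ be a Cauchy causal function. Suppose that the series \eqref{eq-series} converges for some zigzag. Then $f(x_i)$ is bounded. Since $\epsilon(x_i)$ tends to $0$, the sequence leaves every compact set. By Lemma \ref{lem-compact} it goes to spatial infinity, which contradicts (c). So (a) holds, by Theorem \ref{thm-approx}.

Finally, suppose that a zigzag goes to spatial infinity and that $\sum\epsilon(x_i)<\infty$. A compact set meets only finitely many of the closed sets $\mJ^-(x_i)$, so their union $P$ is closed. No inextensible causal curve $\gamma$ is contained in $P$. Indeed, only finitely many $x_i$ lie in the future of a given point of $\gamma$, so $\theta\circ\gamma$ would be bounded from above. Lemma \ref{lem-past} thus gives a causal function $u^+$, null at all the points $x_i$, which tends to $+\infty$ at the future end of every inextensible causal curve. Applied to $-\mC$, the same argument gives a function $u^-$. The function $f:=u^+-u^-$ is Cauchy causal, and $f(x_i)=0$ for all $i$. By Lemma \ref{lem-fine} there is a Cauchy temporal function $\tau$ with $|\tau(x_i)|\leq\epsilon(x_i)$. The series \eqref{eq-series} converges for $\tau$, and (b) fails by Theorem \ref{thm-approx}.
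\end{proof}

\section{Levels and gauges which cannot be prescribed}\label{sec-ex}

We first work in the Minkowski plane $\Rm^2$, where $\mC$ consists of the nonzero vectors with $\xi_y\geq|\xi_x|$. The following example is adapted from \cite[Section 4]{BS3}.

\begin{prop}\label{prop-acc}
Let $A\subset\Rm$ have an accumulation point. The Minkowski plane has a Cauchy temporal function $\tau$ such that no completely uniform temporal function is constant on each of the levels $\tau^{-1}(a)$, $a\in A$.
\end{prop}

\begin{proof}
After a translation, $A$ contains a sequence $a_n\neq0$ converging to $0$. We take $\tau(x,y):=y^3+y/(1+x^2)$. It is temporal because
$$
|\partial_x\tau|\leq\frac{|y|}{1+x^2}<3y^2+\frac1{1+x^2}=\partial_y\tau.
$$
It is Cauchy because it has the sign of $y$ and $|\tau|\geq|y|^3$.

Let $v$ be $g$-uniform and equal to a constant $b_n$ on $\tau^{-1}(a_n)$. Letting $n$ tend to infinity on each vertical line, we find that $v(x,0)=b:=\lim b_n$, and that
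$$
\frac{\partial_yv(x,0)}{\partial_y\tau(x,0)}=\lim\frac{b_n-b}{a_n}=:c
$$
does not depend on $x$. At the point $(x,0)$ we then have
$$
2|(1,0)|_g\leq|(1,1)|_g+|(-1,1)|_g\leq2\,\partial_yv=\frac{2c}{1+x^2}.
$$
The horizontal axis has finite length, so $g$ is not complete.
\end{proof}

In the Minkowski plane, no positive gauge which tends to $0$ at infinity satisfies the conditions of Theorem \ref{thm-gauge}. To see this, use the coordinates $(x+y,x-y)$ and an increasing sequence $m_i$ tending to infinity. The points $(m_0,m_0)$, $(m_1,m_0)$, $(m_1,m_1)$, $(m_2,m_1),\dots$ form a zigzag which goes to spatial infinity, and the gauge is summable along it if $m_i$ grows fast enough. In the strip $\Rm\times\,]-1,1[$, on the other hand, the gauge $1/(1+|x|)$ does satisfy these conditions, because $x$ changes by less than $2$ at each step of a zigzag. The possible gauges therefore depend on the cone field. For the fine $C^0$ topology, whose neighborhoods are defined by all continuous positive gauges, we have:

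\begin{prop}
On a connected smooth globally hyperbolic spacetime, completely uniform temporal functions are dense in Cauchy temporal functions for the fine $C^0$ topology if and only if the Cauchy hypersurfaces are compact.
\end{prop}

\begin{proof}
Let $\theta$ be a Cauchy temporal function. The Cauchy hypersurface $H=\theta^{-1}(0)$ is connected, and all others are homeomorphic to it. If $H$ is compact, then no sequence goes to spatial infinity, since $\mJ^+(H)\cup\mJ^-(H)=M$. Theorem \ref{thm-gauge} gives the density.

Otherwise there is a proper curve $c:[0,\infty[\lto H$. The chronological pasts of the points of $\{0<\theta<1\}$ form an open cover of $H$. So there are times $s_i$ increasing to infinity, and points $y_i\in\{0<\theta<1\}$, such that $c([s_i,s_{i+1}])\subset\mJ^-(y_i)$. The sequence $c(s_0),y_0,c(s_1),y_1,\dots$ is a zigzag on which $\theta$ is bounded. The points $c(s_i)$ leave every compact set, and so do the points $y_i$ by Lemma \ref{lem-compact}. By the same lemma, the zigzag goes to spatial infinity. Since each compact set contains only finitely many of its terms, some continuous positive gauge is summable along it. For this gauge, property (b) of Theorem \ref{thm-gauge} fails.
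\end{proof}

\end{document}
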